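\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Holomorphic extensions and conformal nets of Haagerup algebras: a proof by counting states}
\author{Claude}
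\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be a positive strongly rational vertex operator algebra of central charge eight whose modules form the center of a Haagerup fusion category. Arhancet proved that $U$ has three holomorphic extensions, one for each Haagerup category. He also proved that, when $U$ is a unitary conformal subalgebra of $V_{E_6\oplus A_2}$, its conformal net has the same representation category and realizes the Haagerup subfactor. We give a short proof of both results. The new tool is elementary: the Hermitian form of an antilinear involution of a lattice vertex operator algebra is positive definite as soon as it is positive on more than half of the states. For the diagonal extension of $U\ot U$, lattice modules give positivity on a proportion $\frac7{13}$ of the states, and Gui's theorem on cosets of lattice algebras then applies to $U$. This replaces the analysis of transport forms, the recognition theorem and the computer calculation of the original proof.
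\end{abstract}

\tableofcontents

\section{Introduction}

The Haagerup subfactor \cite{AsH99} gives three Morita equivalent fusion categories $\cH_1$, $\cH_2$, $\cH_3$ \cite{GrS12}. Evans and Gannon \cite{EvG11} proposed that their common center $Z(\cH_3)$ comes from a chiral theory of central charge eight, and Bischoff \cite[Problem 4.27]{Bis17b} asked for such a theory as a generalized orbifold of the net of $V'=V_{E_6\oplus A_2}$. Explicit subalgebras of $V'$ were found by Jiao \cite{Jia26}, Riesen \cite{Rie26} and Huang \cite{Hua26}, and were compared in \cite{Arh26a,DJX26}. Arhancet \cite{Arh26b} determined their holomorphic extensions and their conformal nets. We give a simpler proof of these two results.

As in \cite{Arh26a}, we say that $U$ is a \emph{Haagerup algebra} if it is strongly rational of central charge eight, if its simple modules other than $U$ have positive weights, and if $\Rep(U)$ is braided equivalent to $Z(\cH_3)$. Its simple modules $M_z$ are indexed by the labels $z\in\{0,b,a,c_0,c_1,c_2,d_1,\dots,d_6\}$ of \cite{EvG11}. We set $d=\frac{3+\sqrt{13}}2$.

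\begin{thm}
\label{thm:A}
Let $U$ be a Haagerup algebra.
\begin{enumerate}
\item There are exactly three isomorphism classes $B_1$, $B_2$, $B_3$ of holomorphic extensions of $U$. All three are isomorphic to $V_{E_8}$ as vertex operator algebras. The Lagrangian algebra $L_i$ of $B_i$ has category of modules $\cH_i$, and the underlying objects are
\[
L_1=0\oplus b\oplus a\oplus c_0,\qquad L_2=0\oplus b\oplus 2a,\qquad L_3=0\oplus b\oplus 2c_0.
\]
\item In $B_2$ and in $B_3$, the subspace $U\oplus M_b$ is a subalgebra isomorphic to $V'$. The algebras $B_2$ and $B_3$ are its two lattice extensions $V'\oplus V'_w\oplus V'_{-w}$. The $U$-modules $V'_{\pm w}$ are isomorphic to $M_a$ for $B_2$ and to $M_{c_0}$ for $B_3$.
\item No vertex subalgebra lies strictly between $U$ and $B_1$. In particular $U\oplus M_b$ is not a subalgebra of $B_1$. For $i\in\{2,3\}$, the only simple subalgebra strictly between $U$ and $B_i$ is $V'$.
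\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{Arh26b}. Two of the three Lagrangian algebras appear in \cite{EvG11}, and all three in \cite{AHKZ26}. Like \cite{Arh26b}, we use the module categories of \cite{GrS12} and a rank formula of Ostrik \cite{Ost15}. Here one application of this formula gives the three objects at once. The facts on $V'$ which \cite{Arh26b} takes from \cite[Proposition 4.1 and Lemma 4.3]{Arh26a} are proved along the way, without one-point functions.

\begin{thm}
\label{thm:B}
Let $U$ be a Haagerup algebra which is a unitary conformal subalgebra of $V'$, for some unitary structure on $V'$.
\begin{enumerate}
\item The algebra $U$ is completely unitary and strongly local, and its net $\cA_U$ is completely rational. All unitary $U$-modules are strongly integrable, and integration is an equivalence $\Pi\colon\Rep^u(U)\to\Rep(\cA_U)$ of braided $C^*$-tensor categories. Thus $\Rep(\cA_U)\cong Z(\cH_3)$ as unitary modular tensor categories, and every braided equivalence sends $\pi_z=\Pi(M_z)$ to $z$.
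\item There are exactly three isomorphism classes of irreducible local extensions of $\cA_U$ with trivial representation category. They are the nets $\cA_{B_i}$, and each is isomorphic to $\cA_{E_8}$. The dual canonical endomorphism of $\cA_{B_i}$ is $\Pi(L_i)$, its category of modules is $\cH_i$, and $\Pi(M)$ is the subrepresentation on the closure of $M$ for each $U$-submodule $M\subset B_i$. No net lies strictly between $\cA_U$ and $\cA_{B_1}$. For $i\in\{2,3\}$, the only net strictly between $\cA_U$ and $\cA_{B_i}$ is $\cA_{V'}$, and
\[
[\cA_{V'}:\cA_U]=1+d^2,\qquad[\cA_{B_i}:\cA_{V'}]=3.
\]
\item The Haagerup subfactor arises from $\cA_U$ in the sense of \cite[Definition 4.1]{Bis17a}.
\item We have $\cA_U=\cA_{V'}^K$ for a proper action of the hypergroup $K=\{k_0,k_1\}$ in which $k_1k_1=d^{-2}k_0+(1-d^{-2})k_1$. Hence $\cA_U$ answers \cite[Problem 4.27]{Bis17b}.
\end{enumerate}
\end{thm}

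This contains \cite[Theorems 1.2, 1.5 and 1.6(2)]{Arh26b}. Those statements concern Jiao's algebra $S$, which is a Haagerup algebra by \cite{Jia26,Arh26c} and a unitary conformal subalgebra of $V'$ by \cite[Theorem 10.10]{Arh26a}.

\paragraph{Earlier proofs.} The proof in \cite{Arh26b} has three stages. Complete rationality comes from a construction of transport modules and from Tener's finite index theorem \cite{Ten24}. The category of the net is then identified by a recognition theorem for fusion categories of rank six, along lines sketched in \cite{Hua26}. Finally, a computer calculation produces a unitary structure on a diagonal extension $W$ of $U\ot U$, so that Gui's coset theorem applies. According to \cite{Arh26b}, the companion paper \cite{Arh26c} obtains this unitary structure from the net instead, after the first two stages. Complete rationality is also proved in \cite{DJX26}, by finite index arguments. A preprint of OpenAI \cite{OAI26} proves the comparison of part 1 for every simple unitary strongly rational vertex operator algebra. It proceeds through energy bounds, annuli, transport forms and permutation orbifolds, and it also relies on Gui's work. We use none of these results.

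\paragraph{The argument.} From \cite{Arh26b} we keep the idea of applying Gui's theorem to $W$. That theorem requires $W$ to have a unitary structure extending the one of $U\ot U$, and this is where the difficulty lies. We prove it directly, in three steps.
\begin{enumerate}
\item Every simple extension of $U\ot U$ has an invariant sesquilinear form whose restriction to a simple summand depends, up to a positive factor, only on that summand (Proposition \ref{prop:forms}).
\item Six of the twelve summands of $W$ also occur in lattice extensions of $V'\ot V'$, where this form is positive (Proposition \ref{prop:six}).
\item These six summands carry $\frac7{13}$ of the states of $W$, while an indefinite form can be positive on at most half of them (Proposition \ref{prop:majority}).
\end{enumerate}
To our knowledge this argument is new. The comparison of two invariant forms through an automorphism is classical for Cartan involutions, see also \cite[Proposition 5.19]{CKLW18}. The passage from a $Q$-system to an antilinear automorphism is modelled on \cite{Gui22}.

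We do not reprove the general statements on transport modules and on rank six categories \cite[Theorems 1.3 and 1.4]{Arh26b}, which are no longer needed. Nor do we need to know which of the two even unimodular lattices of rank sixteen gives $W$. For $S$, it is shown in \cite{Arh26b} to be $E_8\oplus E_8$.

\paragraph{Structure of the paper.} Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:criterion} contains the positivity criterion. Theorem \ref{thm:A} is proved in Section \ref{sec:lagrangian}. Section \ref{sec:diagonal} establishes the unitarity of $W$, and Section \ref{sec:net} deduces Theorem \ref{thm:B}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Haagerup categories and their center}

Let $\cC=Z(\cH_2)\cong Z(\cH_3)$, where $\cH_2$ is the even part of the Haagerup subfactor with simple objects $1,\alpha,\alpha^2,\xi,\alpha\xi,\alpha^2\xi$. By \cite{Izu01,EvG11}, the simple objects of $\cC$ are self-dual and have the following data, with $\omega=e^{2\pi i/3}$.
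\[
\begin{array}{c|cccccc}
z&0&b&a,\ c_0&c_1&c_2&d_1,\dots,d_6\\\hline
\dim z&1&3d+1&3d+2&3d+2&3d+2&3d\\
\text{twist}&1&1&1&\omega&\omega^2&\text{of order }13
\end{array}
\]
The labels are such that the object induced from the unit of $\cH_2$ is $I(1)=0\oplus b\oplus 2a$. Since $3d+1=d^2$ and $3d+2=\sqrt{13}\,d$, we have
\begin{equation}
\label{eq:global}
\dim\cC=9(3d+2)^2=117d^2.
\end{equation}

\begin{prop}
\label{prop:haagerup}
\begin{enumerate}
\item The category $\cH_2$ has exactly three indecomposable module categories $\cM_1$, $\cM_2$, $\cM_3$, given by the algebras $1\oplus\xi$, $1$ and $1\oplus\alpha\oplus\alpha^2$. Their ranks are $4$, $6$, $2$, and their duals are $\cH_1$, $\cH_2$, $\cH_3$.
\item The category $\cH_1$ has no proper nontrivial fusion subcategory. Each of $\cH_2$ and $\cH_3$ has exactly one, of dimension three. For $\cH_2$ it is $\mathrm{Vec}_{\Z_3}$.
\item Every braided autoequivalence of $\cC$ is isomorphic to the identity.
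\item There is a braided equivalence $\cC^{\mathrm{rev}}\to\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
Part 1 is \cite[Corollaries 3.16 and 3.22]{GrS12}, and part 2 is read from the fusion tables of \cite{GrS12}. Part 3 combines \cite[Theorem 1.5]{GrS12} with \cite[Theorem 1.1]{ENO10}. For part 4 we argue as in \cite{Arh26b}. The opposite of the Haagerup subfactor has the same principal graphs, hence the same standard invariant \cite{AsH99}, \cite[Theorem 4.1]{JMS14}. So $\cH_2$ is equivalent to the category with the reversed tensor product, whose center is $\cC^{\mathrm{rev}}$.
\end{proof}

\subsection{\'Etale algebras and extensions}

\begin{prop}[{\cite[Proposition 4.8, Theorem 4.10 and its proof]{DMNO13}, \cite[Remark 2.19]{Ost15}}]
\label{prop:lagrangian}
Let $\cD$ be a unitary fusion category.
\begin{enumerate}
\item The Lagrangian algebras $L$ of $Z(\cD)$ correspond bijectively to the indecomposable $\cD$-module categories $\cM$. The category $Z(\cD)_L$ is the dual of $\cD$ with respect to $\cM$, and $\dim\Hom(I(1),L)$ is the rank of $\cM$.
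\item The \'etale subalgebras $A\subset L$ correspond bijectively to the fusion subcategories $\cB\subset Z(\cD)_L$. We have $\dim A\cdot\dim\cB=\dim L$, and the local $A$-modules form a category braided equivalent to $Z(\cB)$.
\end{enumerate}
\end{prop}

Extensions of a vertex operator algebra $X$ have the same conformal vector and a one-dimensional weight zero space. Their isomorphisms fix $X$ pointwise. For a graded space $P$ and $0<q<1$, put $Z_P(q)=\operatorname{Tr}_Pq^{L_0}$.

\begin{prop}
\label{prop:dictionary}
Let $X$ be strongly rational, with positive weights on its other simple modules. Assume that $\Rep(X)$ is braided equivalent to a unitary braided fusion category.
\begin{enumerate}
\item Each connected \'etale algebra in $\Rep(X)$ has trivial twist and is isomorphic to a commutative $Q$-system \cite[Proposition 2.22 and Theorem 3.2]{CGGH23}. A subalgebra on which its pairing stays nondegenerate is \'etale \cite[Theorem 3.3]{KiO02}.
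\item The simple extensions $E$ of $X$ correspond to the connected \'etale algebras. They are strongly rational, and $\Rep(E)$ is the braided category of local modules. In particular, holomorphic extensions correspond to Lagrangian algebras \cite{KiO02,HKL15,CKM22,CKM24}.
\item For every $X$-module $M$, the ratio $Z_M(q)/Z_X(q)$ tends to the Frobenius--Perron dimension $\dim M$ as $q\to1$ \cite{DJX13}.
\end{enumerate}
\end{prop}

A strongly rational holomorphic vertex operator algebra is $V_{E_8}$ if its central charge is eight, and it is a lattice algebra if its central charge is sixteen \cite[Theorems 1 and 2]{DoM04}.

\subsection{Unitary vertex operator algebras}

A strongly rational vertex operator algebra $V$ has a unique invariant bilinear form $\beta$ with $\beta(\one,\one)=1$. It is symmetric and nondegenerate, and
\begin{equation}
\label{eq:beta}
\beta(u,v)=\Res_x x^{-1}\beta\big(\one,Y(e^{xL_1}(-x^{-2})^{L_0}u,x^{-1})v\big),
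\end{equation}
see \cite{Li94}. All automorphisms below fix the conformal vector. For an antilinear automorphism $\tau$, put $H_\tau(u,v)=\beta(\tau u,v)$. The uniqueness of $\beta$ gives $\beta(\tau u,\tau v)=\overline{\beta(u,v)}$, hence
\begin{equation}
\label{eq:hermitian}
\overline{H_\tau(v,u)}=H_\tau(u,\tau^2v).
\end{equation}
A \emph{unitary structure} is an antilinear involution $\theta$ for which $(u|v)=H_\theta(u,v)$ is positive definite. A \emph{unitary subalgebra} is a subalgebra stable under $\theta$ and $L_1$. Any two unitary structures are conjugate under an automorphism \cite[Proposition 5.19]{CKLW18}. Lattice algebras are unitary \cite{DoL14} and completely unitary \cite[Theorem 5.8]{Gui21}. The unitary structure of a completely unitary algebra extends uniquely to each simple extension \cite[Theorem 4.7]{CGGH23}.

\subsection{Conformal nets}

We write $\cA_V$ for the net of a strongly local algebra $V$ \cite{CKLW18}, and $\Rep^u(V)$ for the category of unitary modules. The category $\Rep(\cA)$ consists of the representations of finite index, with the tensor product and braiding of \cite{Gui21}. It is equivalent to the DHR category \cite[Section 6]{Gui21}.

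\begin{thm}[Gui]
\label{thm:gui}
Let $W$ be a lattice vertex operator algebra with a unitary structure, and let $V$ be the commutant of a unitary subalgebra. Assume that this subalgebra and $V$ are strongly rational.
\begin{enumerate}
\item The algebra $V$ satisfies Condition I+ of \cite[Definition 6.17]{Gui25}. In particular, it is completely unitary and strongly local, $\cA_V$ is completely rational, all unitary modules are strongly integrable, and integration is an equivalence $\Pi\colon\Rep^u(V)\to\Rep(\cA_V)$ of braided $C^*$-tensor categories.
\item Every simple extension $E$ of $V$ is strongly local, and $\cA_E$ is the extension of $\cA_V$ defined by the $Q$-system $\Pi(E)$.
\end{enumerate}
\end{thm}

Part 1 is \cite[Theorems 6.14 and 6.18(3), Example 6.19(b)]{Gui25}, which builds on \cite{Gui26}. Part 2 is \cite[Theorems 0.4 and 0.12]{Gui25}.

\begin{prop}
\label{prop:nets}
Let $\cA$ be a completely rational net.
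\begin{enumerate}
\item The irreducible local extensions $\cB$ of $\cA$ correspond, up to isomorphism, to the connected \'etale algebras $\Theta$ of $\Rep(\cA)$. We have $[\cB:\cA]=\dim\Theta$, and $\Rep(\cB)$ is trivial if and only if $\Theta$ is Lagrangian. Distinct intermediate nets give distinct \'etale subalgebras of $\Theta$ \cite{LoR95,KLM01,KL04,BKLR15,CGGH23}.
\item A subfactor of finite index and finite depth arises from $\cA$ if its quantum double is braided equivalent to $\Rep(\cA)$ \cite[Proposition 4.7]{Bis17a}.
\item If $\Theta=1\oplus\rho$ with $\rho$ irreducible of dimension $\delta$, then $\cA=\cB^K$ for a proper action of the hypergroup $K=\{k_0,k_1\}$ with $k_1k_1=\delta^{-1}k_0+(1-\delta^{-1})k_1$ \cite[Theorem 4.22 and Section 4.6]{Bis17b}.
\end{enumerate}
\end{prop}

\section{A positivity criterion}
\label{sec:criterion}

In this section $V=V_\Lambda$ is the algebra of a positive definite even lattice. The \emph{density} of a graded subspace $P\subset V$ is $\lim_{q\to1}Z_P(q)/Z_V(q)$, when this limit exists.

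\begin{lemma}
\label{lem:half}
The fixed point algebra of an automorphism $\sigma$ of order two of $V$ has density $\frac12$.
\end{lemma}

\begin{proof}
Let $V^\pm$ be the eigenspaces of $\sigma$. Suppose first that $V^-_1\neq0$. Since $\sigma$ preserves $\beta$, the form $\beta$ is nondegenerate on $V_1^-$. Choose $v\in V_1^-$ with $\beta(v,v)\neq0$. Then $[v_{(1)},v_{(-1)}]$ is a nonzero scalar $c$. If $v_{(-1)}u=0$, then $v_{(-1)}v_{(1)}^ku=-kc\,v_{(1)}^{k-1}u$ for all $k\geq1$. As $v_{(1)}^ku=0$ for large $k$, descending induction gives $u=0$. So $v_{(-1)}$ is injective. It maps $V_n^\pm$ into $V_{n+1}^\mp$, whence
\[
qZ_{V^+}(q)\leq Z_{V^-}(q)\leq q^{-1}Z_{V^+}(q).
\]
Letting $q\to1$ proves the lemma in this case.

Suppose now that $\sigma$ is trivial on $V_1$. It commutes with the Heisenberg algebra, so it acts on each Fock space $M(1)\ot e^\lambda$ by a scalar $\chi(\lambda)$, and $\chi$ is a character of order two of $\Lambda$. Then $Z_{V^+}/Z_V$ is the quotient of the theta series of $\ker\chi$ and of $\Lambda$. It tends to $[\Lambda:\ker\chi]^{-1}=\frac12$.
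\end{proof}

\begin{prop}
\label{prop:majority}
Let $\tau$ be an antilinear involution of $V$. If $H_\tau$ is positive definite on a graded subspace $P$ of density greater than $\frac12$, then $\tau$ is a unitary structure.
\end{prop}

\begin{proof}
Choose any unitary structure $\theta$ on $V$. The automorphism $g=\theta\tau$ satisfies $H_\tau(u,v)=(gu|v)$. By \eqref{eq:hermitian}, it is self-adjoint on each $V_n$, so it is diagonalizable with nonzero real eigenvalues. If $u$ and $v$ have eigenvalues $s$ and $t$, then $u_{(n)}v$ has eigenvalue $st$. Hence $\sigma=\operatorname{sign}(g)$ is an automorphism with $\sigma^2=1$. The form $H_\tau$ is positive definite on its eigenspace $V^+$ and negative definite on $V^-$. Thus $P\cap V^-=0$, and $\dim P_n\leq\dim V_n^+$ for all $n$. By Lemma \ref{lem:half}, this is impossible unless $\sigma=1$.
\end{proof}

\section{Lagrangian algebras and holomorphic extensions}
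\label{sec:lagrangian}

Let $U$ be a Haagerup algebra. We identify $\Rep(U)$ with $\cC$, which is unambiguous by part 3 of Proposition \ref{prop:haagerup}.

\subsection{The three extensions and their subalgebras}

\begin{proof}[Proof of parts 1 and 3 of Theorem \ref{thm:A}]
1. By Propositions \ref{prop:haagerup} and \ref{prop:lagrangian}, the category $\cC$ has exactly three Lagrangian algebras $L_i$, attached to the $\cM_i$, and $\cC_{L_i}\cong\cH_i$. They give the three holomorphic extensions $B_i$, which are isomorphic to $V_{E_8}$ because their central charge is eight.

Since its twist is trivial, $L_i$ has the form $0\oplus kb\oplus ma\oplus nc_0$. Its dimension is $9d+6$ by \eqref{eq:global}, so
\[
1+k(3d+1)+(m+n)(3d+2)=9d+6.
\]
As $d$ is irrational, $k=1$ and $m+n=2$. The rank of $\cM_i$ is therefore $\dim\Hom(0\oplus b\oplus2a,L_i)=2+2m$. The ranks $4$, $6$, $2$ give $m=1$, $2$, $0$.

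3. By part 2 of Propositions \ref{prop:haagerup} and \ref{prop:lagrangian}, the algebra $L_1$ has no proper nontrivial \'etale subalgebra. Each of $L_2$ and $L_3$ has exactly one. Its dimension is $3d+2$, so its object is $0\oplus b$. We identify it with $V'$ below. Finally, $L_1$ is multiplicity free with self-dual summands, so its pairing is nondegenerate on every subobject. Hence every subalgebra of $L_1$ is \'etale.
\end{proof}

\subsection{The lattice subalgebra}

\begin{lemma}
\label{lem:lattice}
The subalgebra $U\oplus M_b$ of $B_2$ is isomorphic to $V'$. Its only automorphism fixing $U$ pointwise is the identity.
\end{lemma}

\begin{proof}
By part 2 of Proposition \ref{prop:lagrangian}, the modules of $U\oplus M_b$ form the category $Z(\mathrm{Vec}_{\Z_3})$. This category is pointed, and its twists are cube roots of unity. As a Lagrangian algebra in it, $B_2\cong V_{E_8}$ is graded by $\Z_3$. So $U\oplus M_b$ is the fixed point algebra of an automorphism of order three of $V_{E_8}$.

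The automorphism group of $V_{E_8}$ is $E_8(\Cbb)$ \cite{DoN99}. Up to conjugation, our automorphism is thus $\exp(\frac{2\pi i}3v_{(0)})$ with $v\in E_8\setminus3E_8$. Its fixed point algebra is $V_L$, where $L=\{x\in E_8:\langle x,v\rangle\in3\Z\}$. The module $V_{L+v/3}$ has twist $\exp(2\pi i|v|^2/18)$, so $6$ divides $|v|^2$. The covering radius of $E_8$ is one \cite{CoS99}, so after a translation by $3E_8$ we have $|v|^2\leq9$, and then $|v|^2=6$. The only dominant vector of this norm is the fundamental weight $\varpi_7$, in the numbering of Bourbaki. The simple root $\alpha_7$ has coefficient three in the highest root. Hence $L$ is spanned by the other simple roots and the lowest root, that is, $L\cong E_6\oplus A_2$.

An automorphism fixing $U$ acts on $M_b$ by a scalar $t$, and $t^2=1$ because it preserves $\beta$. By Proposition \ref{prop:dictionary}, the density of $U$ in $V'$ is $(3d+2)^{-1}\neq\frac12$. Lemma \ref{lem:half} gives $t=1$.
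\end{proof}

The simple $V'$-modules $V'_w$ are indexed by $w=(i,j)\in\Z_3\times\Z_3$. Their weights lie in $Q(w)+\Z$, where $Q(i,j)=\frac{2i^2+j^2}3$. This form has two isotropic lines, which give the two lattice extensions of $V'$.

\begin{proof}[Proof of part 2 of Theorem \ref{thm:A}]
The two lattice extensions are holomorphic extensions of $U$. They contain the intermediate subalgebra $V'$, so neither is $B_1$. An isomorphism between them over $U$ would preserve the sum $U\oplus M_b$ of isotypic components, and would be the identity on it by Lemma \ref{lem:lattice}. This is impossible, since they are not isomorphic as $V'$-modules. They are therefore $B_2$ and $B_3$. Part 1 now shows that $V'_w\oplus V'_{-w}$ is $2M_a$ for one line and $2M_{c_0}$ for the other.
\end{proof}

\begin{remark}
\label{rem:embedding}
Any conformal embedding of $U$ in $V'$ places $V'$ strictly between $U$ and a holomorphic extension. By Theorem \ref{thm:A}, it is isomorphic to the embedding above. Moreover, for each $z\in\{a,c_0,c_1,c_2\}$ there is a class $w\neq0$ such that $V'_w$ and $V'_{-w}$ are both sums of copies of $M_z$. For $a$ and $c_0$ this has just been proved. For $c_j$, take $w$ with $Q(w)\equiv\frac j3$, and note that $M_{c_j}$ is the only simple module of twist $\omega^j$.
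\end{remark}

\section{Unitarity of the diagonal extension}
\label{sec:diagonal}

From now on $U\subset V'$ is as in Theorem \ref{thm:B}. Let $\theta$ be the unitary structure of $V'$. Put $X=U\ot U$, and let $\theta_X$ be the restriction of $\theta\ot\theta$ to $X$. The algebra $X$ satisfies the hypotheses of Proposition \ref{prop:dictionary}, and $\Rep(X)\cong\cC\boxtimes\cC$ \cite[Theorem 5.5]{CKM22}.

\subsection{The diagonal extension}

Part 4 of Proposition \ref{prop:haagerup} gives a permutation $z\mapsto\tilde z$ of the labels which preserves dimensions and inverts twists. It fixes $0$ and $b$, and it preserves the set $\{a,c_0,c_1,c_2\}$. By the gluing theorem \cite[Theorem 5.10]{CKM22},
\[
W=\bigoplus_zW^z,\qquad W^z=M_z\ot M_{\tilde z},
\]
is a simple extension of $X$. Its dimension in $\Rep(X)$ is $\sum_z(\dim z)^2=\dim\cC$, so it is holomorphic. Its central charge is sixteen, so it is a lattice algebra. A vector which commutes with $\one\ot U$ is killed by $1\ot L_0$. Since $M_{\tilde z}$ has positive weights for $z\neq0$, the commutant of $\one\ot U$ in $W$ is $U\ot\one$.

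\subsection{Forms which do not depend on the extension}

\begin{prop}
\label{prop:forms}
There are sesquilinear forms $h_N$ on the simple $X$-modules $N$ with integral weights, with the following property. Every simple extension $E$ of $X$ has an antilinear automorphism $\tau_E$ extending $\theta_X$ such that, for each embedding $s\colon N\to E$ of $X$-modules,
\begin{equation}
\label{eq:forms}
H_{\tau_E}(su,sv)=\lambda_s\,h_N(u,v)\quad(u,v\in N),\qquad\text{with }\lambda_s>0.
\end{equation}
Moreover $\tau_E$ preserves the isotypic components of $E$.
\end{prop}

\begin{proof}
\emph{Two conjugations.} For an $X$-module $N$, let $\kappa N$ be the conjugate vector space, with the action $y_{(n)}\bar u=\overline{(\theta_Xy)_{(n)}u}$. Conjugating the coefficients of intertwining operators makes $\kappa$ an antilinear tensor autoequivalence of $\Rep(X)$. It respects the associativity isomorphisms, which are defined at positive real points. It reverses the braiding, because it replaces $e^{i\pi}$ by $e^{-i\pi}$. If $E$ is an extension, the algebra $\kappa E$ is the conjugate vertex operator algebra. An algebra isomorphism $\varphi\colon\kappa E\to E$ is thus the same thing as an antilinear automorphism $u\mapsto\varphi(\bar u)$ of $E$ extending $\theta_X$.

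Next, identify $\Rep(X)$ with the unitary category $\cC\boxtimes\cC$. We write $\ot$ for its tensor product and $f\mapsto f^*$ for its involution. This involution is abstract, and we assume no relation between it and scalar products on modules. Put
\[
jN=N^\vee,\qquad jf=(f^*)^\vee.
\]
The braiding $jM\ot jN\to jN\ot jM=j(M\ot N)$ makes $j$ an antilinear tensor autoequivalence. It reverses the braiding, since $j(c_{M,N})=c_{jM,jN}^{-1}$.

Hence $j^{-1}\kappa$ is a linear braided autoequivalence of $\cC\boxtimes\cC$. It preserves the two factors, so it is isomorphic to the product of its restrictions to them. These are trivial by part 3 of Proposition \ref{prop:haagerup}. We fix a monoidal natural isomorphism $\eta\colon\kappa\to j$.

\emph{The automorphism.} By Proposition \ref{prop:dictionary}, we may regard $E$ as a commutative $Q$-system $(E,m,\iota)$ with $\iota^*\iota=1$. The pairing $p=\iota^*m$ defines an isomorphism $\psi\colon jE\to E$ by $p(\psi\ot1)=\ev_E$. As in any Frobenius algebra, $\psi$ identifies the duals of the comultiplication $m^*$ and of the counit $\iota^*$ with $m$ and $\iota$. The braiding in the tensor structure of $j$ is absorbed by the commutativity of $m$. So $\psi$ is an isomorphism of algebras, and so is $\varphi=\psi\eta_E\colon\kappa E\to E$. Let $\tau_E$ be the corresponding antilinear automorphism. It preserves the isotypic components, since $\kappa N\cong N^\vee\cong N$ for all $N$.

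\emph{The form.} Let $s\colon N\to E$ be an embedding with $N$ simple. Then $s^*s$ is a positive scalar $\lambda_s$. By the naturality of $\eta$,
\begin{equation}
\label{eq:pairing}
p\big(\varphi\,\kappa(s)\ot s\big)=\ev_E\big((s^*)^\vee\eta_N\ot s\big)=\ev_N(\eta_N\ot s^*s)=\lambda_s\,\ev_N(\eta_N\ot1).
\end{equation}
Let $\mathcal Y_N$ be the intertwining operator attached to $\ev_N(\eta_N\ot1)\colon\kappa N\ot N\to X$. It does not depend on $E$. Equation \eqref{eq:pairing} says that
\[
\iota^*Y_E(\tau_Esu,x)sv=\lambda_s\,\mathcal Y_N(\bar u,x)v,
\]
where $\iota^*\colon E\to X$ is the projection along the other isotypic components. Define
\[
h_N(u,v)=\Res_xx^{-1}\beta\big(\one,\mathcal Y_N(e^{xL_1}(-x^{-2})^{L_0}\bar u,x^{-1})v\big).
\]
The maps $\varphi$ and $\kappa(s)$ commute with $L_0$ and $L_1$, and $\beta(\one,\cdot)=\beta(\one,\iota^*\cdot)$ on $E$. Hence \eqref{eq:forms} follows from \eqref{eq:beta}.
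\end{proof}

\subsection{Six positive summands}

\begin{prop}
\label{prop:six}
The form $h_{W^z}$ is positive definite for $z\in\{0,b,a,c_0,c_1,c_2\}$.
\end{prop}

\begin{proof}
Let $z\in\{a,c_0,c_1,c_2\}$ and $N=W^z$. Choose nonzero classes $w$ and $\tilde w$ for $z$ and $\tilde z$ as in Remark \ref{rem:embedding}. The twists of $z$ and $\tilde z$ are inverse to each other, so $Q(w)+Q(\tilde w)\in\Z$. Therefore
\[
D=D_0\oplus D_1\oplus D_{-1},\qquad D_k=V'_{kw}\ot V'_{k\tilde w},
\]
is the algebra of an even lattice, and it is a $\Z_3$-graded extension of $D_0=V'\ot V'$. As $X$-modules, $D_1$ and $D_{-1}$ are nonzero multiples of $N$. Since $D_0$ is a lattice algebra, $\theta\ot\theta$ extends to a unitary structure $\theta_D$ on $D$. The automorphism $g=\theta_D\tau_D$ fixes $X$ pointwise, and
\[
H_{\tau_D}(u,v)=(gu|v).
\]

We claim that $g=1$. The $X$-module $M_b\ot U$ occurs once in $D$, so $g$ acts on it by a scalar. Hence $g$ preserves $V'\ot\one$, and it is trivial there by Lemma \ref{lem:lattice}. The same holds for $\one\ot V'$, so $g$ fixes $D_0$. The $D_k$ are pairwise non-isomorphic simple $D_0$-modules, so $g$ acts on $D_k$ by $\zeta^k$ for some $\zeta$ with $\zeta^3=1$. Apply \eqref{eq:forms} to an embedding of $N$ in $D_1$ and to an embedding in $D_{-1}$. For $u\neq0$, the number $h_N(u,u)$ is a positive multiple of both $\bar\zeta$ and $\zeta$. Thus $\zeta=1$, which proves the claim.

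So $H_{\tau_D}$ is the scalar product of $D$. The modules $W^0$, $W^b$ and $W^z$ all embed in $D$, and we conclude by \eqref{eq:forms}.
\end{proof}

\subsection{The count}

\begin{thm}
\label{thm:diagonal}
The automorphism $\tau=\tau_W$ is a unitary structure on $W$ which extends $\theta_X$.
\end{thm}

\begin{proof}
The simple $X$-modules $W^z$ are self-dual and pairwise non-isomorphic. So they are pairwise orthogonal for $\beta$, and $\beta$ is nondegenerate on each of them. They are stable under $\tau$, hence also pairwise orthogonal for $H_\tau$. By Propositions \ref{prop:forms} and \ref{prop:six}, the form $H_\tau$ is positive definite on
\[
P=W^0\oplus W^b\oplus W^a\oplus W^{c_0}\oplus W^{c_1}\oplus W^{c_2}.
\]
By part 3 of Proposition \ref{prop:dictionary}, the density of $W^z$ in $W$ is $(\dim z)^2/\dim\cC$. By \eqref{eq:global}, the density of $P$ is therefore
\[
1-\frac{6\,(3d)^2}{117d^2}=\frac7{13}>\frac12.
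\]
The automorphism $\tau^2$ fixes $X$, so it acts on each $W^z$ by a scalar. These scalars are $\pm1$, since $\tau^2$ preserves $\beta$. On $P$ the form $H_\tau$ is positive definite, hence Hermitian, and \eqref{eq:hermitian} shows that $\tau^2$ fixes $P$ pointwise. Lemma \ref{lem:half} gives $\tau^2=1$. Since $W$ is a lattice algebra, Proposition \ref{prop:majority} completes the proof.
\end{proof}

\section{Consequences for the net}
\label{sec:net}

\begin{proof}[Proof of Theorem \ref{thm:B}]
1. Give the lattice algebra $W$ the unitary structure of Theorem \ref{thm:diagonal}. Then $\one\ot U$ is a unitary subalgebra. Its commutant is $U\ot\one$, with the prescribed unitary structure of $U$. Both are strongly rational, so Theorem \ref{thm:gui} applies to $V=U$. By complete unitarity, $\Rep^u(U)\cong\Rep(U)\cong\cC$. A braided equivalence of unitary braided fusion categories is isomorphic to a unitary one \cite{Reu23}. The assertion on the labels follows from part 3 of Proposition \ref{prop:haagerup}.

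2. By part 1 and Theorem \ref{thm:A}, the Lagrangian algebras of $\Rep(\cA_U)$ are the $\Pi(L_i)$, with categories of modules $\cH_i$. By part 1 of Proposition \ref{prop:nets}, they classify the irreducible local extensions with trivial representation category. These extensions are the nets $\cA_{B_i}$, by part 2 of Theorem \ref{thm:gui}. In particular $\cA_U$ acts on the completion of $B_i$ through $\Pi(B_i)$, and on the closure of a submodule $M$ through $\Pi(M)$. Since $B_i\cong V_{E_8}$ and all its unitary structures are conjugate, $\cA_{B_i}\cong\cA_{E_8}$.

For $i\in\{2,3\}$, the unitary structure of $B_i$ preserves $V'=U\oplus M_b$, and by uniqueness it restricts to the given one. So $\cA_{V'}$ is an intermediate net \cite[Theorem 7.1]{CKLW18}, and its dual canonical endomorphism over $\cA_U$ is $\pi_0\oplus\pi_b$. Part 3 of Theorem \ref{thm:A} leaves room for no other intermediate net, and for none in $\cA_{B_1}$. The indices follow from $\dim(0\oplus b)=1+d^2$ and $\dim L_i=3(1+d^2)$.

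3. The quantum double of the Haagerup subfactor is $\cC$, so part 2 of Proposition \ref{prop:nets} applies.

4. Apply part 3 of Proposition \ref{prop:nets} to $\cA_U\subset\cA_{V'}$, with $\rho=\pi_b$ and $\delta=d^2$.
\end{proof}

\begin{remark}
The passage to the twin algebra in \cite[Section 8]{Arh26b} is unchanged, and we recall it for completeness. Let $\Omega$ be the commutant in $U$ of a $\theta$-stable Cartan subalgebra of $U_1$. By \cite[Proposition 12.2 and Theorem 12.3]{Arh26a}, $\Omega$ is strongly rational, its commutant is a lattice algebra, and the twin $U^\natural$ is a simple extension of the tensor product of $\Omega$ with another lattice algebra. Condition I+ passes to such commutants, to tensor products and to simple extensions \cite[Theorem 6.18]{Gui25}. So it passes from $U$ to $\Omega$ and to $U^\natural$. Every Haagerup algebra is isomorphic to $S$ or to $S^\natural$ \cite[Theorem 12.4]{Arh26a}. With this classification, we recover the complete unitarity of all Haagerup algebras.
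\end{remark}

{\footnotesize
\begin{thebibliography}{CKLW18}
\setlength{\itemsep}{0pt}
\bibitem[AHKZ26]{AHKZ26} J. Albert, Y. Honda, J. Kaidi and Y. Zheng. Haagerup symmetry in $(E_8)_1$? 2026.
\bibitem[Arh26a]{Arh26a} C. Arhancet. Haagerup vertex operator algebras at central charge eight. arXiv:2611.01618.
\bibitem[Arh26b]{Arh26b} C. Arhancet. Haagerup symmetries of the $E_8$ theory and conformal nets at central charge eight. arXiv:2611.03560.
\bibitem[Arh26c]{Arh26c} C. Arhancet. Companion preprint, 2026, quoted here from its description in \cite{Arh26b}.
\bibitem[AsH99]{AsH99} M. Asaeda and U. Haagerup. Exotic subfactors of finite depth with Jones indices $(5+\sqrt{13})/2$ and $(5+\sqrt{17})/2$. Comm. Math. Phys. 202 (1999).
\bibitem[Bis17a]{Bis17a} M. Bischoff. The relation between subfactors arising from conformal nets and the realization of quantum doubles. Proc. Centre Math. Appl. Austral. Nat. Univ. 46 (2017).
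\bibitem[Bis17b]{Bis17b} M. Bischoff. Generalized orbifold construction for conformal nets. Rev. Math. Phys. 29 (2017).
\bibitem[BKLR15]{BKLR15} M. Bischoff, Y. Kawahigashi, R. Longo and K.-H. Rehren. Tensor categories and endomorphisms of von Neumann algebras. Springer, 2015.
\bibitem[CGGH23]{CGGH23} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier. Haploid algebras in $C^*$-tensor categories and the Schellekens list. Comm. Math. Phys. 402 (2023).
\bibitem[CKLW18]{CKLW18} S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner. From vertex operator algebras to conformal nets and back. Mem. Amer. Math. Soc. 254 (2018).
\bibitem[CoS99]{CoS99} J. H. Conway and N. J. A. Sloane. Sphere packings, lattices and groups. Third edition, Springer, 1999.
\bibitem[CKM22]{CKM22} T. Creutzig, S. Kanade and R. McRae. Gluing vertex algebras. Adv. Math. 396 (2022).
\bibitem[CKM24]{CKM24} T. Creutzig, S. Kanade and R. McRae. Tensor categories for vertex operator superalgebra extensions. Mem. Amer. Math. Soc. 295 (2024).
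\bibitem[DMNO13]{DMNO13} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik. The Witt group of non-degenerate braided fusion categories. J. Reine Angew. Math. 677 (2013).
\bibitem[DJX13]{DJX13} C. Dong, X. Jiao and F. Xu. Quantum dimensions and quantum Galois theory. Trans. Amer. Math. Soc. 365 (2013).
\bibitem[DJX26]{DJX26} C. Dong, X. Jiao and F. Xu. On the Haagerup vertex operator algebras. arXiv:2611.04778.
\bibitem[DoL14]{DoL14} C. Dong and X. Lin. Unitary vertex operator algebras. J. Algebra 397 (2014).
\bibitem[DoM04]{DoM04} C. Dong and G. Mason. Holomorphic vertex operator algebras of small central charge. Pacific J. Math. 213 (2004).
\bibitem[DoN99]{DoN99} C. Dong and K. Nagatomo. Automorphism groups and twisted modules for lattice vertex operator algebras. Contemp. Math. 248 (1999).
\bibitem[ENO10]{ENO10} P. Etingof, D. Nikshych and V. Ostrik. Fusion categories and homotopy theory. Quantum Topol. 1 (2010).
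\bibitem[EvG11]{EvG11} D. E. Evans and T. Gannon. The exoticness and realisability of twisted Haagerup--Izumi modular data. Comm. Math. Phys. 307 (2011).
\bibitem[GrS12]{GrS12} P. Grossman and N. Snyder. Quantum subgroups of the Haagerup fusion categories. Comm. Math. Phys. 311 (2012).
\bibitem[Gui21]{Gui21} B. Gui. Categorical extensions of conformal nets. Comm. Math. Phys. 383 (2021).
\bibitem[Gui22]{Gui22} B. Gui. Q-systems and extensions of completely unitary vertex operator algebras. Int. Math. Res. Not. (2022).
\bibitem[Gui25]{Gui25} B. Gui. Comparison of extensions of unitary vertex operator algebras and conformal nets. arXiv:2505.03235.
\bibitem[Gui26]{Gui26} B. Gui. Unbounded field operators in categorical extensions of conformal nets. arXiv:2001.03095.
\bibitem[Hua26]{Hua26} T.-C. Huang. Haagerup conformal field theory at central charge eight. arXiv:2610.14441.
\bibitem[HKL15]{HKL15} Y.-Z. Huang, A. Kirillov and J. Lepowsky. Braided tensor categories and extensions of vertex operator algebras. Comm. Math. Phys. 337 (2015).
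\bibitem[Izu01]{Izu01} M. Izumi. The structure of sectors associated with Longo--Rehren inclusions II. Rev. Math. Phys. 13 (2001).
\bibitem[Jia26]{Jia26} X. Jiao. Preprint of 4 October 2026, as described in \cite{Arh26a,DJX26}.
\bibitem[JMS14]{JMS14} V. F. R. Jones, S. Morrison and N. Snyder. The classification of subfactors of index at most 5. Bull. Amer. Math. Soc. 51 (2014).
\bibitem[KL04]{KL04} Y. Kawahigashi and R. Longo. Classification of local conformal nets. Case $c<1$. Ann. of Math. 160 (2004).
\bibitem[KLM01]{KLM01} Y. Kawahigashi, R. Longo and M. M\"uger. Multi-interval subfactors and modularity of representations in conformal field theory. Comm. Math. Phys. 219 (2001).
\bibitem[KiO02]{KiO02} A. Kirillov and V. Ostrik. On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. Adv. Math. 171 (2002).
\bibitem[Li94]{Li94} H. Li. Symmetric invariant bilinear forms on vertex operator algebras. J. Pure Appl. Algebra 96 (1994).
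\bibitem[LoR95]{LoR95} R. Longo and K.-H. Rehren. Nets of subfactors. Rev. Math. Phys. 7 (1995).
\bibitem[OAI26]{OAI26} OpenAI. Strongly rational unitary vertex operator algebras and conformal nets. Preprint of 25 September 2026, github.com/openai/math.
\bibitem[Ost15]{Ost15} V. Ostrik. Pivotal fusion categories of rank 3. Mosc. Math. J. 15 (2015).
\bibitem[Reu23]{Reu23} D. Reutter. Uniqueness of unitary structure for unitarizable fusion categories. Comm. Math. Phys. 397 (2023).
\bibitem[Rie26]{Rie26} A. Riesen. The Haagerup VOA at $c=8$. arXiv:2610.13933.
\bibitem[Ten24]{Ten24} J. Tener. Fusion and positivity in chiral conformal field theory. Geom. Funct. Anal. 34 (2024).
\end{thebibliography}
}

\end{document}
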